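\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\numberwithin{equation}{section}

\usepackage[hidelinks]{hyperref}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\res}{\upharpoonright}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{Hyperspace selections without weak orderability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A \emph{continuous selection} for a Hausdorff space chooses a point from each nonempty closed set, continuously in the Vietoris topology. We construct in $\mathsf{ZFC}$ a zero-dimensional completely metrizable space that has a continuous selection but admits no coarser order topology. This gives a negative answer to the weak orderability problem for selections on the whole hyperspace. The example is a finite-to-one preimage of a completely metrizable space $Z$ that has a continuous selection and satisfies $\ind Z=0$ and $\dim Z=1$. The existence of such a space answers a question of Gutev and Nogura.
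\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

By a space we mean a Hausdorff space, and \emph{zero-dimensional} means having a base of clopen sets. No axioms beyond $\mathsf{ZFC}$ are used.

Let $\mathcal F(X)$ be the set of nonempty closed subsets of a space $X$, with the Vietoris topology. A \emph{continuous selection for $X$} is a continuous map $f:\mathcal F(X)\to X$ with $f(F)\in F$ for all $F$. A map with these properties that is defined only on the sets of at most two points is a \emph{continuous weak selection}. The space $X$ is \emph{weakly orderable} if it has a linear order whose open rays are open in $X$. In that case, taking minima gives a continuous weak selection.

Conversely, a space with a continuous weak selection is weakly orderable if it is connected (Michael~\cite{michael}), compact (van Mill and Wattel~\cite{vmw}), or second countable (Gutev~\cite{gutev2007}). Van Mill and Wattel asked whether this holds for all spaces. Hru\v s\'ak and Mart\'{\i}nez-Ruiz~\cite{hm} found a separable locally compact counterexample. They also showed that every separable space with a continuous weak selection has a continuous selection on its finite sets. These results leave open the problem for selections on all closed sets.

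\begin{question}[see \cite{gn2007,gutev2014}]\label{ques:order}
If a space has a continuous selection, must it be weakly orderable?
\end{question}

A related problem concerns dimension. Every completely metrizable space $X$ with $\dim X=0$ has a continuous selection \cite{choban,ehm}, and completeness is necessary \cite{vmpp}. Gutev and Nogura asked whether, for zero-dimensional spaces, the hypothesis on the covering dimension is necessary as well.

\begin{question}[see \cite{gn2004,gn2007}]\label{ques:dimension}
If a zero-dimensional metrizable space $X$ has a continuous selection, must $\dim X=0$?
\end{question}

We answer both questions in the negative. We first construct a completely metrizable space $Z$ with $\ind Z=0$ and $\dim Z=1$ that has a continuous selection (Theorem~\ref{thm:dimension}). From it we obtain the main result (Theorem~\ref{thm:main}): there is a zero-dimensional completely metrizable space with a continuous selection that is not weakly orderable. A metrizable counterexample to Question~\ref{ques:order} can be neither separable \cite{gutev2007} nor of covering dimension zero \cite{herrlich}.

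The obstruction to orderability is taken from the work of Zhou, Zhuang and Zhang~\cite{zzz}. They build nontrivial two-sheeted coverings of two zero-dimensional spaces, the Sorgenfrey plane and $\omega_1$, by prescribing local decompositions that admit no uniformization. A linear order with open rays on the domain of such a covering would sort every fiber and so give a global decomposition. We adapt this idea in three ways:

\begin{itemize}
\item A continuous selection also sorts the fibers of a finite covering. We therefore glue the sheets by partial bijections, which preserve a choice function but no linear order.

\item The base space $Z$ is metrizable. It is assembled from countably many spaces of the type of Heath's V-space~\cite{heath}.

\item The selection is obtained by repeatedly intersecting a closed set with clopen sets, as in the classical case $\dim X=0$. Here the clopen set is chosen only locally in the hyperspace, so that no small clopen partitions are needed.
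\end{itemize}

Complete metric spaces with $\ind=0$ and $\dim=1$ go back to Roy~\cite{roy}; see also Kulesza~\cite{kulesza}. Our Lemma~\ref{lem:trees} is a Baire category version of the partition arguments for trees used with such examples.

Section~\ref{sec:preliminaries} contains the tools concerning hyperspaces and trees. We define $Z$ in Section~\ref{sec:base} and construct its selection in Section~\ref{sec:selection}. Section~\ref{sec:dimension} studies the clopen subsets of $Z$ and answers Question~\ref{ques:dimension}. Section~\ref{sec:order} answers Question~\ref{ques:order}.

\section{Preliminaries}\label{sec:preliminaries}

Standard facts on metrization and dimension can be found in \cite{engelking}, and those on stationary sets in \cite{jech}. We write $\varphi[A]$ for the image of $A$ under $\varphi$, and $s\cat s'$ for the concatenation of sequences.

\subsection{Reductions}

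For a space $Y$, let $\mathcal P^+(Y)$ be the set of all nonempty subsets of $Y$. We give it the Vietoris topology, generated by the sets $\{K:K\subseteq W\}$ and $\{K:K\cap W\ne\varnothing\}$ with $W$ open in $Y$. This topology need not be Hausdorff. If $\varphi:Y'\to Y$ is continuous, then so is the map $K\mapsto\varphi[K]$.

A map $\rho:\mathcal P^+(Y)\to\mathcal P^+(Y)$ is called a \emph{reduction on $Y$} if every $K\in\mathcal P^+(Y)$ has a neighborhood $\mathcal N$ for which there is a clopen set $C\subseteq Y$ with
\[
    \rho(K')=K'\cap C\qquad\text{for all }K'\in\mathcal N.
\]
In particular, $\rho(K)$ is a nonempty subset of $K$, and it is closed if $K$ is.

\begin{lemma}\label{lem:reductions}
Let $\rho$ be a reduction on $Y$.
\begin{enumerate}[label=\upshape(\roman*), leftmargin=*, widest=iii]
\item\label{it:red-continuous} $\rho$ is continuous.
\item\label{it:red-fixed} The set $\{K:\rho(K)=K\}$ is clopen in $\mathcal P^+(Y)$.
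\item\label{it:red-pullback} If $\varphi:Y'\to Y$ is continuous, then $\rho^\varphi(F)=F\cap\varphi^{-1}(\rho(\varphi[F]))$ defines a reduction on $Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal N$ and $C$ be as in the definition, let $K'\in\mathcal N$, and let $W$ be open. Then $\rho(K')\subseteq W$ if and only if $K'\subseteq W\cup(Y\setminus C)$, and $\rho(K')$ meets $W$ if and only if $K'$ meets $W\cap C$. This gives \ref{it:red-continuous}. Next, $\rho(K')=K'$ if and only if $K'\subseteq C$, which is a clopen condition. This gives \ref{it:red-fixed}. Finally, $\rho^\varphi(F)$ is always nonempty, and it equals $F\cap\varphi^{-1}(C)$ whenever $\varphi[F]\in\mathcal N$. This gives \ref{it:red-pullback}.
\end{proof}

\subsection{Nonmeager sets and full trees}

Let $\mu$ be the least cardinality of a nonmeager subset of $\mathbb R$. Countable unions of meager sets are meager, so $\cf(\mu)>\omega$. Let $L$ be the set of successor ordinals below $\mu$.

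By an \emph{interval} we mean $\mathbb R$ or a nonempty open interval with rational endpoints. A set of reals is \emph{everywhere nonmeager} in an interval $I$ if its intersection with each interval contained in $I$ is nonmeager. Every nonmeager subset of $I$ is everywhere nonmeager in some interval contained in $I$. Otherwise the intervals in which it is meager would cover a dense open subset of $I$, and the set would be meager.

\begin{lemma}\label{lem:alphabet}
There are an injection $r:L\to\mathbb R$ and a partition of $L$ into $\aleph_0$ sets, each of which has an image that is everywhere nonmeager in $\mathbb R$.
\end{lemma}

\begin{proof}
Take a nonmeager set of cardinality $\mu$, and let $N$ consist of one of its points from each coset of $\mathbb Q$ that it meets. Then $N+\mathbb Q$ is nonmeager, so $N$ is nonmeager and $\abs N=\mu$. Since $N$ is everywhere nonmeager in some interval, $N+P$ is everywhere nonmeager in $\mathbb R$ for every dense set $P\subseteq\mathbb Q$. A partition of $\mathbb Q$ into $\aleph_0$ dense sets $P$ yields a partition of $N+\mathbb Q$ into the sets $N+P$. Let $r$ be any bijection of $L$ onto $N+\mathbb Q$.
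\end{proof}

We fix such a map $r$. By the choice of $\mu$, every $S\subseteq L$ with $r[S]$ nonmeager is unbounded in $\mu$.

A \emph{box} is a sequence $O=(O_i)_{i<\omega}$ of intervals, all but finitely many of which equal $\mathbb R$. There are only countably many boxes. We write $O'\le O$ if $O'_i\subseteq O_i$ for all $i$.

A \emph{tree} is a nonempty set $T\subseteq L^{<\omega}$ closed under initial segments. Its set of infinite branches $[T]$ is topologized as a subspace of $L^\omega$, with $L$ discrete. For $s\in T$, put $T_s=\{s':s\cat s'\in T\}$. We call $T$ \emph{$O$-full} if, for every $s\in T$, the set $\{r(\alpha):s\cat\langle\alpha\rangle\in T\}$ is contained in $O_{\abs s}$ and is everywhere nonmeager in $O_{\abs s}$. In this case:
\begin{itemize}
\item $T_s$ is full for the shifted box $(O_{\abs s+i})_{i<\omega}$;
\item for $O'\le O$, the tree $T\res O'=\{s\in T:r(s(i))\in O'_i\text{ for all }i<\abs s\}$ is $O'$-full.
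\end{itemize}

\begin{lemma}\label{lem:trees}
Let $T$ be an $O$-full tree and $\{A_n:n<\omega\}$ an open cover of $[T]$. Then there are $n<\omega$, a box $O'\le O$, and an $O'$-full tree $T'\subseteq T$ such that $[T']\subseteq A_n$.
\end{lemma}

\begin{proof}
Call $s\in T$ \emph{good} if the conclusion holds for the tree $T_s$, the shifted box, and the sets $\{\mathbf a:s\cat\mathbf a\in A_n\}$.

Suppose that every immediate successor $s\cat\langle\alpha\rangle$ of $s$ is good, with witnesses $n_\alpha$, $O^\alpha$, and $T^\alpha$. There are countably many pairs $(n_\alpha,O^\alpha)$, so they take a constant value $(n,O^*)$ on a set $S$ with $r[S]$ nonmeager. Let $I\subseteq O_{\abs s}$ be an interval in which $r[S]$ is everywhere nonmeager. The tree consisting of the empty sequence and all $\langle\alpha\rangle\cat s'$ with $\alpha\in S$, $r(\alpha)\in I$, and $s'\in T^\alpha$ is full for the box $\langle I\rangle\cat O^*$. Together with $n$, it shows that $s$ is good.

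If the empty sequence were not good, we could thus find $\mathbf a\in[T]$ with no good initial segment. But $\mathbf a$ has an initial segment $s$ such that all branches through $s$ lie in a single $A_n$, and this $s$ is good.
\end{proof}

\section{The base space}\label{sec:base}

We define a zero-dimensional space $B$ whose points are the vertices and edges of a graph, and then obtain $Z$ as a subspace of $B^\omega$.

Let $\Theta$ be the union of three copies $\Theta_0,\Theta_1,\Theta_2$ of $[0,1]$, with their left endpoints identified to a point $u$ and their right endpoints identified to a point $v$. We use the path metric on $\Theta$. A \emph{segment of order $k$} is a subarc $[i2^{-k},(i+1)2^{-k}]$ of some $\Theta_j$, where $i<2^k$. Let $Q_k$ be the finite set of endpoints of these segments, and put $Q=\bigcup_kQ_k$. Each $m\in Q_{k+1}\setminus Q_k$ is the midpoint of exactly one segment of order $k$, denoted by $I_m$.

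Index the partition in Lemma~\ref{lem:alphabet} as $(L_q)_{q\in Q}$, and put $\bar\alpha=q$ for $\alpha\in L_q$. Since $\cf(\mu)>\omega$, there are infinitely many pairwise disjoint stationary subsets of $\mu$ consisting of ordinals of cofinality $\omega$. Indeed, such sets exist in the regular cardinal $\cf(\mu)$ and can be copied to a club in $\mu$. Choose pairwise disjoint sets of this kind
\[
    U(m,D,y)\qquad(k<\omega,\ m\in Q_{k+1}\setminus Q_k,\ D:k\to\omega,\ y\in\mathbb Q),
\]
and let $U$ be their union. Note that $U\cap L=\varnothing$. For $\delta\in U(m,D,y)$, put
\[
    \bar\delta=m,\qquad D_\delta=D,\qquad r(\delta)=y,
\]
and fix a strictly increasing sequence $(c_\delta(n))_{n<\omega}$ cofinal in $\delta$.

The set $B$ consists of two kinds of points. Each $b\in B$ has a \emph{depth} $d(b)\le\omega$ and an associated set $J(b)\subseteq\Theta$.
\begin{itemize}
\item A \emph{vertex} is a singleton $b=\{\xi\}$ with $\xi\in L\cup U$. We put $d(b)=\omega$ and $J(b)=\{\bar\xi\}$.
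\item An \emph{edge} is a pair $b=\{\alpha,\delta\}$ such that $\alpha\in L$, $\delta\in U$, $\alpha<\delta$, and $\bar\alpha$ is an endpoint of $I_{\bar\delta}$. We let $J(b)$ be the half of $I_{\bar\delta}$ with endpoints $\bar\alpha$ and $\bar\delta$, and put
\[
    d(b)=\min\{n<\omega:c_\delta(n)\ge\alpha\text{ or }\abs{r(\alpha)-r(\delta)}\ge2^{-n}\}.
\]
\end{itemize}
For an edge $\{\alpha,\delta\}$ and $n<\omega$, we therefore have
\begin{equation}\label{eq:depth}
    d(\{\alpha,\delta\})>n\quad\Longleftrightarrow\quad c_\delta(n)<\alpha\ \text{ and }\ \abs{r(\alpha)-r(\delta)}<2^{-n}.
\end{equation}

The \emph{star} of $\xi\in L\cup U$ is $\St(\xi)=\{b\in B:\xi\in b\}$. Two different stars have at most one point in common, and such a point is an edge. For $n<\omega$, put
\[
    V(\{\xi\},n)=\{b\in\St(\xi):d(b)>n\},
\]
and put $V(b,n)=\{b\}$ if $b$ is an edge. We topologize $B$ by taking the sets $V(b,n)$ as a neighborhood base at $b$. All stars, all sets $V(b,n)$, and all sets of edges of bounded depth are clopen. Hence $B$ is Hausdorff and zero-dimensional. The vertices form a closed discrete subspace.

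For $k<\omega$, put
\[
    \Lambda_k=\{\alpha\in L:\bar\alpha\in Q_k\}\cup\{\delta\in U:\bar\delta\in Q_{k+1}\setminus Q_k\}
\]
and $B_k=\{b\in B:b\subseteq\Lambda_k\}$. If $b\in B_k$, then $J(b)$ is a point of $Q_{k+1}$ or a segment of order $k+1$, and it contains $\bar\xi$ for each $\xi\in b$.

Let $Z$ be the subspace of $\prod_{k<\omega}B_k$ consisting of all $x$ such that
\begin{enumerate}[label=\upshape(Z\arabic*), leftmargin=*]
\item\label{it:z1} $\bigcap_{k<\omega}J(x_k)\ne\varnothing$;
\item\label{it:z2} if $k<l<\omega$ and $\delta\in x_l\cap U$, then $d(x_k)=D_\delta(k)$.
\end{enumerate}
Condition \ref{it:z2} defines a closed subset of $\prod_kB_k$, because stars and the sets $d^{-1}(\{n\})$ with $n<\omega$ are clopen. For $x\in Z$, let $t(x)$ be the unique point of the intersection in \ref{it:z1}, and put $\pi_k(x)=x_k$. Then
\begin{equation}\label{eq:position}
    \dist(t(x),\bar\xi)\le2^{-k-1}\qquad\text{whenever }x_k\in\St(\xi).
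\end{equation}
As stars are open, $t:Z\to\Theta$ is continuous.

\begin{proposition}\label{prop:metrizable}
The space $Z$ is zero-dimensional and completely metrizable, and its weight is at most $\mu$.
\end{proposition}

\begin{proof}
Zero-dimensionality is inherited from $B^\omega$. For $k<\omega$, consider the regular space
\[
    M_k=\{(z,b)\in\Theta\times B_k:z\in J(b)\}.
\]
The map $x\mapsto((t(x),x_k))_{k<\omega}$ embeds $Z$ in $\prod_kM_k$. Its image consists of the sequences $((z_k,x_k))_k$ for which all $z_k$ are equal and \ref{it:z2} holds, so it is closed. It suffices to show that each $M_k$ is completely metrizable and has weight at most $\mu$.

Fix a countable base $\mathcal W$ for $\Theta$. For $W\in\mathcal W$ and $n<\omega$, the family
\[
    \{M_k\cap(W\times\{b\}):b\in B_k,\ d(b)=n\}
\]
is discrete in $M_k$. If $q\in W$ and $\overline W\cap Q_{k+1}=\{q\}$, then the family
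\[
    \{M_k\cap(W\times V(\{\xi\},n)):\xi\in\Lambda_k,\ \bar\xi=q\}
\]
is also discrete. To see this, note that an edge contains at most one $\xi$ with $\bar\xi=q$. Thus the open sets $\Theta\times\{b\}$, for edges $b$, and $\Theta\times\St(\eta)$, for $\bar\eta=q$, each meet at most one member of the family. The remaining points of $M_k$ lie in $(\Theta\setminus\overline W)\times B_k$, which meets none.

These countably many families form a base for $M_k$ of cardinality at most $\mu$. By Bing's theorem, $M_k$ is metrizable. It is the union of the discrete subspace lying over the vertices and the topological sum of segments lying over the edges. Both subspaces are completely metrizable, so they are $G_\delta$ in a completion of $M_k$. Their union is then $G_\delta$ as well, and $M_k$ is completely metrizable.
\end{proof}

\section{A selection for the base space}\label{sec:selection}

This section is devoted to the following result.

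\begin{theorem}\label{thm:selection}
The space $Z$ has a continuous selection.
\end{theorem}

We use three kinds of reductions. The first confines a coordinate to a star, and the second makes that coordinate converge. The third ensures that the limit belongs to $Z$.

Well-order $B$ by letting $a\prec b$ if $(\min a,d(a),\max a)$ precedes $(\min b,d(b),\max b)$ lexicographically.

\begin{lemma}\label{lem:order}
Let $a,b\in B$ be distinct.
\begin{enumerate}[label=\upshape(\roman*), leftmargin=*, widest=iii]
\item\label{it:star-below} The vertex $\{\xi\}$ is the largest member of $\St(\xi)$, for every $\xi\in L\cup U$.
\item\label{it:ray} If $a\prec b$, then for all large $n$, every member of $V(b,n)$ is above $a$.
\item\label{it:intersection} For all large $n$, we have $a'\cap b'=a\cap b$ whenever $a'\in V(a,n)$ and $b'\in V(b,n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge containing $\xi$ has minimum at most $\xi$ and finite depth. This proves \ref{it:star-below}.

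Statement \ref{it:ray} is trivial if $b$ is an edge. If $b=\{\alpha\}$ with $\alpha\in L$, all members of $V(b,n)$ have minimum $\alpha$. Either $\min a<\alpha$ and any $n$ works, or $a$ is an edge with minimum $\alpha$ and any $n\ge d(a)$ works. If $b=\{\delta\}$ with $\delta\in U$, then $\min a<\delta$. By \eqref{eq:depth}, any $n$ with $c_\delta(n)\ge\min a$ works.

For \ref{it:intersection}, take $n$ at least as large as the depth of every edge contained in $a\cup b$. Then $a'\setminus a$ and $b'\setminus b$ are disjoint from $a\cup b$. So the equality can fail only if
\[
    a=\{\xi\},\quad b=\{\eta\},\quad a'=\{\xi,\zeta\},\quad b'=\{\eta,\zeta\},
\]
where we may assume $\xi<\eta$. In this case $\xi$ and $\eta$ both lie in $L$ or both lie in $U$. By \eqref{eq:depth}, the first alternative gives $\abs{r(\xi)-r(\eta)}<2^{1-n}$, which is false for large $n$ since $r$ is injective on $L$. The second gives $c_\eta(n)<\zeta<\xi$, which is also false for large $n$.
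\end{proof}

\begin{lemma}\label{lem:star}
There is a reduction $\rho$ on $B$ such that every $\rho(K)$ is contained in a star, and $\rho(K)=K$ whenever $K$ is contained in a star. Consequently, the sets contained in a star form a clopen subset of $\mathcal P^+(B)$.
\end{lemma}

\begin{proof}
Put $\rho(K)=K$ if $\abs K=1$. Otherwise, let $a\prec b$ be the first two members of $K$, and put
\[
    \rho(K)=
    \begin{cases}
        K\cap\St(\xi), & a\cap b=\{\xi\},\\
        \{a\}, & a\cap b=\varnothing.
    \end{cases}
\]
The two assertions about stars are immediate. In particular, $\rho$ is the identity near every one-point set.

Let $K$ have first members $a\prec b$, and choose $n$ as in Lemma~\ref{lem:order}\ref{it:ray} and~\ref{it:intersection}. The set $R=\{b':b\prec b'\}$ is open by Lemma~\ref{lem:order}\ref{it:ray}. By Lemma~\ref{lem:order}\ref{it:star-below} and the choice of $n$, all of $V(a,n)$ lies below all of $V(b,n)$, which lies below all of $R$. Let $\mathcal N$ be the neighborhood of $K$ consisting of the subsets of $V(a,n)\cup V(b,n)\cup R$ that meet both $V(a,n)$ and $V(b,n)$. Let $K'\in\mathcal N$ have first members $a'\prec b'$.

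\noindent\textbf{Case 1.} $a$ is an edge. Then $a'=a$ and $b'\in V(b,n)$, so $a'\cap b'=a\cap b$. Hence $\rho(K')=K'\cap C$, where $C=\St(\xi)$ if $a\cap b=\{\xi\}$, and $C=\{a\}$ if $a\cap b=\varnothing$.

\noindent\textbf{Case 2.} $a=\{\xi\}$. No point above $a$ contains $\xi$, so $a\cap b=\varnothing$ and $K'\cap\St(\xi)=K'\cap V(a,n)$. If this set has at least two members, then $a'\cap b'=\{\xi\}$. Otherwise it equals $\{a'\}$, while $b'\in V(b,n)$ and $a'\cap b'=\varnothing$. Either way, $\rho(K')=K'\cap\St(\xi)$.

Thus $\rho$ is a reduction. The last assertion follows from Lemma~\ref{lem:reductions}\ref{it:red-fixed}.
\end{proof}

For $n<\omega$ and $K\in\mathcal P^+(B)$, put $\rho_n(K)=\{b\}$ if $b$ is the $\prec$-least member of $K$ of depth at most $n$, and put $\rho_n(K)=K$ if there is no such member. Every set of edges of depth at most $n$ is clopen, so the case that applies, and the edge $b$ in the first case, are locally constant in $K$. Hence $\rho_n$ is a reduction on $B$.

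For $k<l<\omega$, let $\mathcal O_{k,l}$ be the open set of all $F\in\mathcal P^+(Z)$ for which there are $\xi,\eta\in L\cup U$ with
\[
    \pi_k[F]\subseteq\St(\xi),\qquad\pi_l[F]\subseteq\St(\eta),\qquad\dist(\bar\xi,\bar\eta)>2^{-l-1}.
\]
If $x\in F\in\mathcal O_{k,l}$, then $t(x)\ne\bar\xi$ by \eqref{eq:position}, so $x_k$ is an edge. For $F\in\mathcal O_{k,l}$, let $\varepsilon_{k,l}(F)$ be the set of $x\in F$ for which $d(x_k)$ is least. For all other $F$, put $\varepsilon_{k,l}(F)=F$. The next lemma is the reason for condition \ref{it:z2}.

\begin{lemma}\label{lem:third}
For $k<l<\omega$, the map $\varepsilon_{k,l}$ is a reduction on $Z$.
\end{lemma}

\begin{proof}
The sets $C_n=\{x\in Z:d(x_k)=n\}$, for $n<\omega$, are clopen. Let $F\in\mathcal O_{k,l}$, and let $n$ be least such that $F$ meets $C_n$. All $F'$ near $F$ lie in $\mathcal O_{k,l}$, meet $C_n$, and miss $\bigcup_{i<n}C_i$. For these sets, $\varepsilon_{k,l}(F')=F'\cap C_n$.

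Now let $F\notin\mathcal O_{k,l}$. We show that $\varepsilon_{k,l}$ is the identity near $F$. If one of $\pi_k[F]$ and $\pi_l[F]$ is contained in no star, then a neighborhood of $F$ misses $\mathcal O_{k,l}$ by Lemma~\ref{lem:star}. Otherwise, choose $\xi$ and $\eta$ such that $F$ belongs to the open set
\[
    \mathcal N=\{F':\pi_k[F']\subseteq\St(\xi)\text{ and }\pi_l[F']\subseteq\St(\eta)\}.
\]
Suppose that $F'\in\mathcal N\cap\mathcal O_{k,l}$, with witnesses $\xi'$ and $\eta'$. Since $F\notin\mathcal O_{k,l}$, we have $(\xi',\eta')\ne(\xi,\eta)$. If $\xi'\ne\xi$, then $\pi_k[F']$ consists of one edge. If $\eta'\ne\eta$, then $\pi_l[F']$ consists of one edge. This edge contains some $\delta\in U$, and \ref{it:z2} gives $d(x_k)=D_\delta(k)$ for all $x\in F'$. In both cases $d(x_k)$ is constant on $F'$, so $\varepsilon_{k,l}(F')=F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
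Let $(\theta_i)_{i<\omega}$ list all the reductions $\rho^{\pi_k}$, $\rho_n^{\pi_k}$, and $\varepsilon_{k,l}$ on $Z$, each infinitely often. For $F\in\mathcal F(Z)$, put
\[
    F_0=F,\qquad F_{i+1}=\theta_i(F_i).
\]
This is a decreasing sequence of nonempty closed sets. For each $i$, the map $F\mapsto F_i$ is continuous by Lemma~\ref{lem:reductions}.

Fix $F$ and $k$. By Lemma~\ref{lem:star}, there is $\xi\in\Lambda_k$ with $\pi_k[F_i]\subseteq\St(\xi)$ for all large $i$. If some $\pi_k[F_i]$ consists of one edge, let $x_k$ be that edge. Otherwise put $x_k=\{\xi\}$. In the latter case, whenever $\theta_i=\rho_n^{\pi_k}$, the set $\pi_k[F_i]$ has no member of depth at most $n$. So in both cases, for every $n$, we have $\pi_k[F_i]\subseteq V(x_k,n)$ for all large $i$. It follows that every neighborhood of $x=(x_k)_{k<\omega}$ in $\prod_kB_k$ contains some $F_i$.

We verify that $x\in Z$. Condition \ref{it:z2} holds because it is closed. By \eqref{eq:position}, the diameters of the sets $t[F_i]$ tend to $0$, so their closures in the compact space $\Theta$ have a unique common point $z$. We show that $z\in J(x_k)$ for every $k$. If $x_k$ is an edge, then $t[F_i]\subseteq J(x_k)$ for large $i$, and $J(x_k)$ is closed. Suppose that $x_k=\{\xi\}$ and $z\ne\bar\xi$. Choose $l>k$ with $\dist(z,\bar\xi)>2^{-l}$, and let $\eta\in x_l$. For large $i$, we have $\pi_l[F_i]\subseteq\St(\eta)$, so \eqref{eq:position} gives $\dist(z,\bar\eta)\le2^{-l-1}$. Thus $\dist(\bar\xi,\bar\eta)>2^{-l-1}$, and $F_i\in\mathcal O_{k,l}$ for all large $i$. Take such an $i$ with $\theta_i=\varepsilon_{k,l}$. Then all members of $\pi_k[F_{i+1}]$ have the same finite depth, contrary to convergence to the vertex $x_k$. This proves \ref{it:z1}.

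Put $f(F)=x$. Since each $F_i$ is closed in $Z$, we have $f(F)\in F_i$ for all $i$. In particular, $f(F)\in F$. If $W$ is an open neighborhood of $f(F)$, choose $i$ with $F_i\subseteq W$. For all $F'\in\mathcal F(Z)$ near $F$, we then have $f(F')\in F'_i\subseteq W$. Therefore $f$ is continuous.
\end{proof}

\section{Clopen sets and dimension}\label{sec:dimension}

We now show that clopen subsets of $Z$ cannot separate the two ends of $\Theta$. Identify a sequence $(\alpha_i)_{i<\omega}\in L^\omega$ with $(\{\alpha_i\})_{i<\omega}\in B^\omega$. Since the vertices form a closed discrete subspace of $B$, this identification is a closed embedding. For $j<3$, put
\[
    Z_j=\{x\in Z:J(x_0)\subseteq\Theta_j\}.
\]
The sets $L_u^\omega$ and $L_v^\omega$ are disjoint closed subsets of $Z$, and both are contained in every $Z_j$.

\begin{proposition}\label{prop:ends}
Let $g_j:Z_j\to\{0,1\}$ be continuous for each $j<3$. Then there are $\mathbf a\in L_u^\omega$ and $\mathbf b\in L_v^\omega$ such that $g_j(\mathbf a)=g_j(\mathbf b)$ for all $j<3$.
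\end{proposition}

\begin{proof}
Each tree $L_q^{<\omega}$ is full for the box $(\mathbb R,\mathbb R,\ldots)$. By Lemma~\ref{lem:trees}, some full subtree of $L_u^{<\omega}$ has the property that all three maps $g_j$ are constant on its branches. Restrict $L_v^{<\omega}$ to the box obtained, apply the lemma in the same way, and restrict the first tree to the new box. We obtain subtrees of $L_u^{<\omega}$ and $L_v^{<\omega}$, full for the same box, such that each $g_j$ is constant on the branches of each. It suffices to show that the two values of $g_j$ agree. Suppose that they differ for some $j$, and write $g=g_j$.

A \emph{stem} of length $l$ is a sequence $e=(e_k)_{k<l}$ of edges $e_k\in B_k$ whose terms satisfy \ref{it:z2} and
\[
    \Theta_j\supseteq J(e_0)\supseteq\dots\supseteq J(e_{l-1}).
\]
Let $I(e)$ be the last set in this chain; it is a segment of order $l$. If $q$ is an endpoint of $I(e)$ and $\mathbf a\in L_q^\omega$, then $e\cat\mathbf a\in Z_j$. Call $e$ \emph{split} if the endpoints of $I(e)$ can be named $q_0,q_1$ so that, for some box $O$ and some $O$-full trees $T^i\subseteq L_{q_i}^{<\omega}$,
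\[
    g(e\cat\mathbf a)=i\qquad\text{for all }i<2\text{ and }\mathbf a\in[T^i].
\]
By assumption, the empty stem is split.

\begin{claim}\label{claim:stable}
Let $l<\omega$, let $w$ be a finite sequence in $B$, and let $T$ be an $O$-full tree with $w\cat\mathbf a\in Z_j$ for all $\mathbf a\in[T]$. There are $O'\le O$, an $O'$-full tree $T'\subseteq T$, $n<\omega$, and $h<2$ with the following property. If $x=w\cat\mathbf a$ with $\mathbf a\in[T']$, and $x'\in Z_j$ is obtained from $x$ by replacing $x_l$ with a member of $V(x_l,n)$, then $g(x')=h$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:stable}]
For $n\ge l$ and $h<2$, let $A_{n,h}$ be the set of $\mathbf a\in[T]$ such that, for $x=w\cat\mathbf a$, the map $g$ has constant value $h$ on
\[
    \{x'\in Z_j:x'_k\in V(x_k,n)\text{ for all }k\le n\}.
\]
Membership in $A_{n,h}$ depends only on the first $n+1$ terms of $\mathbf a$, so $A_{n,h}$ is open. These sets cover $[T]$ by the continuity of $g$. Apply Lemma~\ref{lem:trees}.
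\end{proof}

\begin{claim}\label{claim:extend}
Every split stem of length $l$ extends to a split stem of length $l+1$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:extend}]
Let $e$ be split, with witnesses $q_i$, $O$, and $T^i$. Apply Claim~\ref{claim:stable} with $w=e$ to $T^0$ and then to $T^1$, each time restricting the other tree to the new box. We may thus assume that there is $n<\omega$ such that
\begin{equation}\label{eq:stable}
    g(e\cat\langle b\rangle\cat\mathbf a)=i
\end{equation}
whenever $i<2$, $\langle\alpha\rangle\cat\mathbf a\in[T^i]$, $b\in V(\{\alpha\},n)$, and $e\cat\langle b\rangle\cat\mathbf a\in Z_j$.

Choose $y\in\mathbb Q\cap O_0$. For $i<2$ and $N<\omega$, the set
\[    S_{i,N}=\{\alpha:\langle\alpha\rangle\in T^i\text{ and }\abs{r(\alpha)-y}<2^{-N}\}
\]
has nonmeager image under $r$, so it is unbounded in $\mu$. As $\cf(\mu)>\omega$, the common limit points of these countably many sets form a club in $\mu$. Let $m$ be the midpoint of $I(e)$, put $D=(d(e_k))_{k<l}$, and choose $\delta\in U(m,D,y)$ in this club.

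Put $w=e\cat\langle\{\delta\}\rangle$ and $O^+=(O_{k+1})_{k<\omega}$. By the choice of $m$ and $D$, we have $w\cat\mathbf a\in Z_j$ for all $\mathbf a\in L_m^\omega$. Apply Claim~\ref{claim:stable} to $l$, $w$, and $L_m^{<\omega}\res O^+$. This gives a box $O'\le O^+$, an $O'$-full tree $T'$, a number $n'$, and a value $h$.

Put $i=1-h$ and $N=\max\{n,n'\}$. Choose $\alpha\in S_{i,N}$ with $c_\delta(N)<\alpha<\delta$. Then $b=\{\alpha,\delta\}$ is an edge in $B_l$, and $d(b)>N$ by \eqref{eq:depth}. The sequence $e'=e\cat\langle b\rangle$ is a stem, and the endpoints of $I(e')$ are $q_i$ and $m$. Since $b\in V(\{\delta\},n')$, we have $g(e'\cat\mathbf a)=h$ for all $\mathbf a\in[T']$. Since $b\in V(\{\alpha\},n)$, equation~\eqref{eq:stable} gives $g(e'\cat\mathbf a)=1-h$ for all branches $\mathbf a$ of the $O'$-full tree $(T^i)_{\langle\alpha\rangle}\res O'$. Hence $e'$ is split.
\end{proof}

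By Claim~\ref{claim:extend}, there is an infinite sequence $x$ of edges all of whose finite initial segments are split stems. The sets $J(x_k)$ are nested and compact, so $x\in Z_j$. For every $l$, the map $g$ takes both values at points whose first $l$ coordinates agree with those of $x$. This contradicts the continuity of $g$ at $x$.
\end{proof}

We can now answer Question~\ref{ques:dimension}.

\begin{theorem}\label{thm:dimension}
The completely metrizable space $Z$ has a continuous selection and satisfies $\ind Z=0$ and $\dim Z=1$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:metrizable} and Theorem~\ref{thm:selection}, only $\dim Z$ remains to be computed. Proposition~\ref{prop:ends} shows that no clopen set separates the disjoint closed sets $L_u^\omega$ and $L_v^\omega$. Hence $\dim Z\ge1$.

If $x\in Z$ and $x_k$ is a vertex, then \ref{it:z2} implies that all later coordinates are vertices. Thus $Z=\bigcup_{k\le\omega}P_k$, where $P_k$ is the set of $x$ such that $x_i$ is an edge exactly when $i<k$. Each $P_k$ is a subspace of a countable product of discrete spaces, so $\dim P_k\le0$. For finite $k$, the set $P_k$ is the intersection of an open set and a closed set, and hence is $F_\sigma$. The countable sum theorem gives $\dim\bigcup_{k<\omega}P_k\le0$, and the addition theorem gives $\dim Z\le1$.
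\end{proof}

Recall from \cite{zzz} that a space is \emph{rigid}, in the sense of Velichko, if every continuous open $k$-to-one map onto it, for finite $k$, is a trivial covering. The two nonrigid spaces from \cite{zzz} mentioned in the introduction are not metrizable. Proposition~\ref{prop:ends} provides a zero-dimensional metrizable one.

\begin{corollary}\label{cor:rigid}
The space $Z$ is not rigid.
\end{corollary}

\begin{proof}
Glue the three spaces $\Theta_j\times\{0,1\}$ into a two-sheeted covering of $\Theta$. Over $u$, match equal labels. Over $v$, do the same after interchanging the two labels belonging to $\Theta_0$. Pull this covering back along $t$. Suppose that the pullback has a continuous section, and let $g_j(x)$ be the label over $\Theta_j$ of its value at $x\in Z_j$. The maps $g_j$ are continuous, $g_0=g_1$ on $L_u^\omega$, and $g_0=1-g_1$ on $L_v^\omega$. This contradicts Proposition~\ref{prop:ends}.
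\end{proof}

\section{A counterexample to weak orderability}\label{sec:order}

Replacing the covering in Corollary~\ref{cor:rigid} by a map whose transitions are only partial bijections, we answer Question~\ref{ques:order}.

\begin{theorem}\label{thm:main}
There is a zero-dimensional completely metrizable space $X$, of weight at most $\mu\le2^{\aleph_0}$, that has a continuous selection and is not weakly orderable.
\end{theorem}

Let $\Gamma$ be the compact graph with five distinguished points $u_0,u_1,v_0,v_1,v_2$ and one arc joining each $u_i$ to each $v_j$. Subscripts of $v$ are read modulo $3$. For $j<3$ and $i<2$, let $\Gamma_{j,i}$ be the arc from $u_i$ to $v_{j+i}$. The arcs $\Gamma_{j,0}$ and $\Gamma_{j,1}$ are disjoint. Let $p:\Gamma\to\Theta$ send each $u_i$ to $u$ and each $v_j$ to $v$, and map each $\Gamma_{j,i}$ homeomorphically onto $\Theta_j$.

Let $X$ be the subspace of $Z\times\Gamma$ consisting of all $(x,\gamma)$ such that
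\begin{enumerate}[label=\upshape(X\arabic*), leftmargin=*]
\item\label{it:x1} $p(\gamma)=t(x)$;
\item\label{it:x2} if $x_0$ is an edge and $J(x_0)\subseteq\Theta_j$, then $\gamma\in\Gamma_{j,0}\cup\Gamma_{j,1}$.
\end{enumerate}
Both conditions are closed, the second because edges are isolated in $B$. Hence $X$ is completely metrizable and has weight at most $\mu$. Since $\Gamma$ is compact, the projection $\varphi:X\to Z$ is a closed map.

The points of $p^{-1}(Q_1)$ divide $\Gamma$ into twelve closed half-arcs. For $w\in p^{-1}(Q_1)$, let $R_w$ be the union of those containing $w$. The map $p$ is injective on each $R_w$. For fixed $q\in Q_1$, the compact sets $R_w$ with $p(w)=q$ are pairwise disjoint. For $\xi\in\Lambda_0$ and $w\in p^{-1}(\{\bar\xi\})$, put
\[
    X_\xi=\{(x,\gamma)\in X:\xi\in x_0\},\qquad
    X_{\xi,w}=\{(x,\gamma)\in X_\xi:\gamma\in R_w\}.
\]
We call the sets $X_{\xi,w}$ \emph{sheets}.

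\begin{lemma}\label{lem:sheets}
For each $\xi\in\Lambda_0$, the sheets $X_{\xi,w}$ are clopen in $X$ and partition $X_\xi$, and $\varphi$ embeds each of them in $Z$. Consequently, $X$ is zero-dimensional.
\end{lemma}

\begin{proof}
Let $(x,\gamma)\in X_\xi$. If $x_0=\{\xi\}$, then $p(\gamma)=\bar\xi$. If $x_0$ is an edge, then \ref{it:x1} and \ref{it:x2} put $\gamma$ on a half-arc that is mapped onto $J(x_0)$, and this half-arc has an endpoint over $\bar\xi$. In both cases, $\gamma\in R_w$ for some $w$ with $p(w)=\bar\xi$. The sheets therefore form a finite closed partition of the clopen set $X_\xi$, so they are clopen. On $X_{\xi,w}$ we have $\gamma=(p\res R_w)^{-1}(t(x))$, which is a continuous function of $x$. The last assertion follows because the sheets cover $X$ and $Z$ is zero-dimensional.
\end{proof}

\begin{lemma}\label{lem:sheet-reduction}
There is a reduction $\tau$ on $X$ such that every $\tau(F)$ is contained in a sheet.
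\end{lemma}

\begin{proof}
Define a choice function $\sigma$ on the nonempty subsets of the fibers of $p$ over $Q_1$. On singletons there is only one choice. Put
\[
    \sigma(\{u_0,u_1\})=u_0,\qquad
    \sigma(\{v_j,v_{j+1}\})=v_j,\qquad
    \sigma(\{v_0,v_1,v_2\})=v_0.
\]
Of the two points over the midpoint of $\Theta_j$, choose the one on $\Gamma_{j,0}$. Thus, whenever a two-point subset of a fiber lies in $\Gamma_{j,0}\cup\Gamma_{j,1}$, the point chosen is the one on $\Gamma_{j,0}$.

Given $F\in\mathcal P^+(X)$, put $G=\rho^{\pi_0\circ\varphi}(F)$. By Lemma~\ref{lem:star}, there is $\xi\in\Lambda_0$ with $G\subseteq X_\xi$. Put
\[
    A=\{w\in p^{-1}(\{\bar\xi\}):G\cap X_{\xi,w}\ne\varnothing\},\qquad
    \tau(F)=G\cap X_{\xi,\sigma(A)}.
\]
This does not depend on $\xi$. Indeed, if there are two possible choices, then $x_0$ is the same edge for all $(x,\gamma)\in G$, say with $J(x_0)\subseteq\Theta_j$. By \ref{it:x2} and the property of $\sigma$ just noted, either choice gives $\{(x,\gamma)\in G:\gamma\in\Gamma_{j,0}\}$ if this set is nonempty, and gives $G$ otherwise.

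By Lemma~\ref{lem:reductions}, there is a clopen set $C$ such that, for all $F'$ near $F$, the corresponding set $G'$ equals $F'\cap C$. Moreover, $G'$ depends continuously on $F'$. Since the sheets are clopen, $G'$ is contained in $X_\xi$ and gives the same set $A$ for all $F'$ sufficiently near $F$. For these sets, $\tau(F')=F'\cap C\cap X_{\xi,\sigma(A)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be a continuous selection for $Z$, as given by Theorem~\ref{thm:selection}. For $F\in\mathcal F(X)$, the set $\varphi[\tau(F)]$ is closed in $Z$, and $\varphi$ is injective on $\tau(F)$. Let $\tilde f(F)$ be the unique point of $\tau(F)$ such that
\[
    \varphi(\tilde f(F))=f(\varphi[\tau(F)]).
\]
If $S$ is a sheet containing $\tau(F)$, then $\tau(F')\subseteq S$ for all $F'$ near $F$. For these $F'$,
\[
    \tilde f(F')=(\varphi\res S)^{-1}\bigl(f(\varphi[\tau(F')])\bigr).
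\]
Hence $\tilde f$ is a continuous selection for $X$.

Suppose that $<$ is a linear order on $X$ with open rays. Then the relation $<$ is open in $X\times X$. Indeed, if $a<c<b$, it contains the neighborhood $(\leftarrow,c)\times(c,\rightarrow)$ of $(a,b)$. If $a<b$ and no point lies between them, it contains $(\leftarrow,b)\times(a,\rightarrow)$.

For $j<3$ and $i<2$, define a continuous map $\lambda_{j,i}:Z_j\to X$ by
\[
    \lambda_{j,i}(x)=\bigl(x,(p\res\Gamma_{j,i})^{-1}(t(x))\bigr).
\]
Put $g_j(x)=1$ if $\lambda_{j,0}(x)<\lambda_{j,1}(x)$, and $g_j(x)=0$ otherwise. The two points compared are always distinct, so $g_j$ is continuous on $Z_j$. Let $\mathbf a\in L_u^\omega$ and $\mathbf b\in L_v^\omega$ be given by Proposition~\ref{prop:ends}. Then
\[
    (\mathbf a,u_0)<(\mathbf a,u_1)\quad\Longleftrightarrow\quad(\mathbf b,v_j)<(\mathbf b,v_{j+1})
\]
for every $j<3$. The left side does not depend on $j$. Therefore either
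\[
    (\mathbf b,v_0)<(\mathbf b,v_1)<(\mathbf b,v_2)<(\mathbf b,v_0),
\]
or all three inequalities are reversed. Both alternatives are impossible, so $X$ is not weakly orderable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{choban}
M.~M. \v Coban, \emph{Many-valued mappings and Borel sets. I}, Trans. Moscow Math. Soc. \textbf{22} (1970), 258--280.

\bibitem{engelking}
R.~Engelking, \emph{General Topology}, revised ed., Heldermann, Berlin, 1989.

\bibitem{ehm}
R.~Engelking, R.~W. Heath and E.~Michael, \emph{Topological well-ordering and continuous selections}, Invent. Math. \textbf{6} (1968), 150--158.

\bibitem{gutev2007}
V.~Gutev, \emph{Weak orderability of second countable spaces}, Fund. Math. \textbf{196} (2007), 275--287.

\bibitem{gutev2014}
V.~Gutev, \emph{Selections and hyperspaces}, in: Recent Progress in General Topology III, Atlantis Press, Paris, 2014, 535--579.

\bibitem{gn2004}
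V.~Gutev and T.~Nogura, \emph{Some problems on selections for hyperspace topologies}, Appl. Gen. Topol. \textbf{5} (2004), 71--78.

\bibitem{gn2007}
V.~Gutev and T.~Nogura, \emph{Selection problems for hyperspaces}, in: Open Problems in Topology II, Elsevier, Amsterdam, 2007, 161--170.

\bibitem{heath}
R.~W. Heath, \emph{Screenability, pointwise paracompactness, and metrization of Moore spaces}, Canad. J. Math. \textbf{16} (1964), 763--770.

\bibitem{herrlich}
H.~Herrlich, \emph{Ordnungsf\"ahigkeit total-diskontinuierlicher R\"aume}, Math. Ann. \textbf{159} (1965), 77--80.

\bibitem{hm}
M.~Hru\v s\'ak and I.~Mart\'{\i}nez-Ruiz, \emph{Selections and weak orderability}, Fund. Math. \textbf{203} (2009), 1--20.

\bibitem{jech}
T.~Jech, \emph{Set Theory}, third millennium ed., Springer, Berlin, 2003.

\bibitem{kulesza}
J.~Kulesza, \emph{An example in the dimension theory of metrizable spaces}, Topology Appl. \textbf{35} (1990), 109--120.

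\bibitem{michael}
E.~Michael, \emph{Topologies on spaces of subsets}, Trans. Amer. Math. Soc. \textbf{71} (1951), 152--182.

\bibitem{vmpp}
J.~van Mill, J.~Pelant and R.~Pol, \emph{Selections that characterize topological completeness}, Fund. Math. \textbf{149} (1996), 127--141.

\bibitem{vmw}
J.~van Mill and E.~Wattel, \emph{Selections and orderability}, Proc. Amer. Math. Soc. \textbf{83} (1981), 601--605.

\bibitem{roy}
P.~Roy, \emph{Nonequality of dimensions for metric spaces}, Trans. Amer. Math. Soc. \textbf{134} (1968), 117--132.

\bibitem{zzz}
Y.~Zhou, J.~Zhuang and S.~Zhang, \emph{Rigidity of ordinal spaces}, preprint, 2026, arXiv:2611.25698.

\end{thebibliography}

\end{document}
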